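\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Conjecture}[equation]{Conjecture}
\newtheorem{Problem}[equation]{Problem}
\newtheorem*{IntroSigns}{Theorem \ref{thm:signs}}
\newtheorem*{IntroLie}{Theorems \ref{thm:lie} and \ref{thm:free}}
\newtheorem*{IntroOrder}{Theorem \ref{thm:order}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
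\newcommand{\sT}{\mathsf{T}}
\newcommand{\Oh}{\Omega_{\mathrm{h}}}
\newcommand{\real}{\mathrm{re}}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Signs of $t$-deformed root multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muthiah, Pusk\'as and Whitehead encoded the correction factor of a Kac-Moody root system in polynomials $m_\lambda(t)=(1-t)^2\chi_\lambda(t)$ which deform the imaginary root multiplicities. They conjectured that the coefficients of $\chi_\lambda$ alternate in sign in rank two hyperbolic type. We show that this is true exactly when the Cartan matrix has no entry $-1$. The same criterion holds in any rank when all connected rank two subdiagrams are hyperbolic. The coefficients are, up to sign, dimensions attached to a Lie superalgebra which we construct from differential forms on the Kac-Moody group. We also obtain sharp bounds for these coefficients, and in every type we bound the degree of $m_\lambda$ and improve the known order of vanishing at $t=1$.
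\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

Let $\Phi$ be the root system of a generalized Cartan matrix $A=(a_{ij})$, with Weyl group $W$ and positive real roots $\Phi^+_\real$. The \emph{correction factor} of $\Phi$ is the series $\m$ determined by:
\begin{equation}
\sum_{w\in W}t^{\ell(w)}=\m\sum_{w\in W}w\Bigg(\prod_{\alpha\in\Phi^+_\real}\frac{1-te^\alpha}{1-e^\alpha}\Bigg)
\end{equation}
Macdonald proved that $\m=1$ in finite type \cite{Mac72}. In affine type he derived a product formula for $\m$ from Cherednik's constant term theorem \cite{Mac03,Cher}. The factor enters the basic formulas of the spherical theory of $p$-adic Kac-Moody groups \cite{BGKP,BKP,BGR,PP}. This paper concerns indefinite type, and we first recall what is known there.

\subsubsection{Deformed root multiplicities}
Muthiah, Pusk\'as and Whitehead \cite{MPW} factor $\m$ over the positive imaginary roots $\lambda$:
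\begin{equation}
\m=\prod_{\lambda}\prod_{n\ge0}(1-t^ne^\lambda)^{-m(\lambda,n)},\qquad m_\lambda(t)=\sum_n m(\lambda,n)t^n
\end{equation}
They give a recursion and a closed formula for the polynomial $m_\lambda$, whose constant term is $\mult(\lambda)$. They also prove that $\chi_\lambda=m_\lambda/(1-t)^2$ is a polynomial. Call $f\in\ZZ[t]$ \emph{alternating} if $f(-t)$ has nonnegative coefficients. Zero coefficients must be allowed, since $t^2+2$ occurs in their tables.

\begin{Conjecture}[{\cite[\S1.1]{MPW}}]\label{conj:MPW}
If $\Phi$ is hyperbolic of rank two, then every $\chi_\lambda$ is alternating.
\end{Conjecture}

They further ask for a Lie-theoretic meaning of the coefficients of $\chi_\lambda$, and for bounds on its degree and coefficients \cite[\S1.2]{MPW}.

\subsubsection{Later work}
Lee, Liu and Oliver \cite{LLO} expand a variant of $\m^{-1}$ in irreducible characters, and prove that the coefficients are polynomials when $W$ is a universal Coxeter group. Chen \cite{Chen} proves convergence and analytic continuation of $\m^{-1}$. These results do not determine the signs of the $m(\lambda,n)$, and we know of no earlier progress on Conjecture \ref{conj:MPW}.

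\subsection{Our work}
We settle Conjecture \ref{conj:MPW}, as the rank two case of the following theorem. No symmetrizability is assumed.

\begin{IntroSigns}
Suppose that for all $i\ne j$ the product $a_{ij}a_{ji}$ is either $0$ or greater than $4$. Then $\chi_\lambda$ is alternating for every positive imaginary root $\lambda$ if and only if no entry of $A$ equals $-1$.
\end{IntroSigns}

So for $A=\left[\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right]$ with $ab>4$, the conjecture is true if $a,b\ge2$ and false otherwise. The failure is elementary: one finds a root with $\chi_\lambda=1+t$. Most of the paper is devoted to the positive statement, whose hypothesis we record as:
\begin{equation}\tag{H}\label{H}
\text{if $i\neq j$ and $a_{ij}\ne0$, then $a_{ij}\le-2$ and $a_{ij}a_{ji}>4$.}
\end{equation}
Under \eqref{H} the signs come from an interpretation of all the coefficients. Let $\fh$ be the Cartan subalgebra and $\mathfrak n$ the positive part of the Kac-Moody algebra.

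\begin{IntroLie}
Assume \eqref{H}. There is a Lie superalgebra $\fL=\bigoplus_{\lambda,p}\fL^p_\lambda$, with $\fL^p$ of parity $p$ and $\fL^0\cong\mathfrak n$, on which the elements of $\fh$ act by anticommuting derivations of degree one. For a very general plane $E\subseteq\fh$ and every positive imaginary root $\lambda$, the space $\fL_\lambda$ is free over $\bigwedge E$, and:
\[
m_\lambda(-t)=\sum_p\dim\fL^p_\lambda\;t^p,\qquad \chi_\lambda(-t)=\sum_p\dim(\fL_\lambda/E\fL_\lambda)^p\;t^p
\]
\end{IntroLie}

This yields optimal bounds, in terms of $\lambda$ alone, for the coefficients of $\chi_\lambda$ under \eqref{H} (Theorem \ref{thm:bound}). Our last result holds for every $A$ and strengthens the divisibility theorem of \cite{MPW}. Let $\nu(\lambda)$ be the least number of distinct roots in an expression of $\lambda$ as a sum of positive real roots. For imaginary $\lambda$ we have $\nu(\lambda)\geq2$.

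\begin{IntroOrder}
For every positive root $\lambda$, the polynomial $m_\lambda$ is divisible by $(1-t)^{\nu(\lambda)}$ and has degree at most $\height(\lambda)$.
\end{IntroOrder}

The enveloping algebra of $\fL$ is dual to the Hopf algebra of differential forms on the negative unipotent subgroup of the Kac-Moody group. This group is a union of singular varieties, and we use the h-differential forms of Huber and J\"order \cite{HJ}. The key step is a vanishing theorem for logarithmic forms on Bott-Samelson varieties (Theorem \ref{thm:vanishing}).

Several ideas come from elsewhere. The relation between $\m$, differential forms on flag varieties and Lie superalgebras is due in affine type to Fishel, Grojnowski and Teleman \cite{FGT}. That Demazure-Lusztig operators compute motivic Chern classes of Schubert cells, which are represented by logarithmic forms, is due to Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS}. The computation in \S\ref{sect:character} adapts the symmetrizer identities of \cite{CM,BKP,BGR,PP}. Lemma \ref{lem:move} uses Demazure's device of a line bundle of degree $-1$ on a ruling \cite{Dem}, and Lemma \ref{lem:local} uses the Koszul complex of a vector field as in \cite{CL}.

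\subsection{Further directions}
Our proof does not cover matrices with a subdiagram of type $A_1^{(1)}$, where Lemma \ref{lem:game} fails. We expect the following, but have not proved it.

\begin{Conjecture}
If no entry of $A$ equals $-1$, then every $\chi_\lambda$ is alternating.
\end{Conjecture}

Some hypothesis is needed, as the tables in \cite{MPW} for the Feingold-Frenkel algebra also show. In general we expect higher cohomology to contribute.

\begin{Problem}
Construct $\fL$ for arbitrary $A$ from the full Du Bois complex.
\end{Problem}

\section{Preliminaries and Notation}\label{sect:prelim}

\subsection{The polynomials $m_\lambda$}
We follow \cite{Kac}, so $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Let $Q^+$ be the monoid generated by the simple roots $\alpha_1,\dots,\alpha_r$, and let $P(t)=\sum_wt^{\ell(w)}$. Put $m_\lambda=1-t$ for positive real roots $\lambda$, and $m_\lambda=0$ if $\lambda$ is not a root. We need two facts from \cite[\S\S3, 5--7]{MPW}. The first is the identity:
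\begin{equation}\label{eq:Sigma}
\Sigma:=P(t)^{-1}\sum_{w\in W}\ \prod_{\beta\in\Phi^+\cap w\Phi^-}\frac{t-e^\beta}{1-te^\beta}
=\prod_{\lambda\in Q^+\setminus\{0\}}\ \prod_{n\geq0}(1-t^ne^\lambda)^{m(\lambda,n)}
\end{equation}
The second is the generalized Peterson recursion. For a positive imaginary root $\lambda$:
\begin{equation}\label{eq:Peterson}
m_\lambda=\text{the coefficient of $e^\lambda$ in }\prod_{0<\mu<\lambda}\prod_{n\geq0}(1-t^ne^\mu)^{m(\mu,n)}
\end{equation}

\subsection{Bott-Samelson varieties}
We work over $\CC$, and refer to \cite[Chapters VII, VIII]{Kumar} for the facts recalled here. Let $G\supset B\supset T$ be the Kac-Moody group with its Borel subgroup and torus, let $P_i$ be the minimal parabolic subgroups, and let $X=G/B$, with Schubert varieties $X_w$. The line bundle $\cL(\mu)=G\times^B\CC_{-\mu}$ is globally generated for dominant $\mu$. Fix fundamental weights $\varpi_i$ and put $\rho=\sum\varpi_i$.

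Let $U$ be the subgroup generated by the negative real root subgroups. We identify it with the open subset $UB/B$ of $X$, and this makes $U$ an ind-group \cite[\S7.3]{Kumar}. It is the nonvanishing locus of a section $\sigma$ of $\cL(\rho)$ of weight $-\rho$.

For any word $(i_1,\dots,i_n)$, the variety $Z=P_{i_1}\times^B\dots\times^BP_{i_n}/B$ is a tower of $\mathbb P^1$-bundles. The divisor $D_j=\{p_j\in B\}$ is pulled back from a section of the $j$-th bundle, and $D=\sum D_j$ has simple normal crossings. Define $\pi_j\colon Z\to X$ by $[p_1,\dots,p_n]\mapsto p_1\cdots p_jB$, and put $\pi=\pi_n$ and $Z^\circ=\pi^{-1}(U)$. If the word is a reduced expression for $w$, then $\pi$ maps $Z\setminus D$ isomorphically onto $BwB/B$ and maps $D$ onto the boundary of $X_w$.

We write $\operatorname{Pic}Z$ additively. It has a basis of nef bundles $O_j=\pi_j^*\cL(\varpi_{i_j})$. Let $j^+$ and $j^-$ be the next and the previous position carrying the letter $i_j$. We put $j^+=\infty$ if there is no next one, and $O_{j^-}=0$ if there is no previous one. Since $\pi_j^*\cL(\varpi_i)=\pi_{j-1}^*\cL(\varpi_i)$ for $i\ne i_j$, we have:
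\begin{equation}\label{eq:pullback}
\pi_j^*\cL(\mu)=\sum_{l\le j<l^+}\langle\alpha_{i_l}^\vee,\mu\rangle\,O_l
\end{equation}
The relative cotangent bundle of the $j$-th step is $\omega_j=\pi_j^*\cL(-\alpha_{i_j})$, and $K_Z=-D-\pi^*\cL(\rho)$ by \cite[Proposition 8.1.2]{Kumar}. Applying the last formula to the first $j$ and the first $j-1$ letters, and then using \eqref{eq:pullback}, gives:
\begin{equation}\label{eq:Dj}
\omega_j+D_j=O_{j^-}-O_j,\qquad D_j=O_j+O_{j^-}-\sum_{l<j<l^+}|a_{i_li_j}|\,O_l
\end{equation}

The next lemma is well known; see \cite{LT} for finite type.

\begin{Lemma}\label{lem:nef}
If $\cM=\sum d_lO_l$ with all $d_l\ge0$, then $H^q(Z,\cM)=0$ for $q>0$.
\end{Lemma}

\begin{proof}
A section of a $\mathbb P^1$-bundle is relatively ample, so some $D'=\sum c_jD_j$ with all $c_j>0$ is ample. For small rational $\varepsilon>0$, the coefficients of $D-\varepsilon D'$ lie in $(0,1)$, and $\cM-K_Z-(D-\varepsilon D')=\cM+\pi^*\cL(\rho)+\varepsilon D'$ is ample. Now apply Kawamata-Viehweg vanishing.
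\end{proof}

\subsection{Forms on singular varieties}\label{sect:hforms}
An h-differential $p$-form on a variety $Y$ is a family of regular $p$-forms, one on each smooth variety mapping to $Y$, compatible with pullback. These form a space $\Oh^p(Y)$, contravariant in $Y$. We use the following results of \cite[Theorem 1, \S3 and Proposition 4.9]{HJ}.
\begin{enumerate}
\item If $Y$ is smooth, then $\Oh^p(Y)=\Omega^p(Y)$.
\item If $Y_0\to Y$ and $Y_1\to Y_0\times_YY_0$ are proper and surjective, then $\Oh^p(Y)$ is the equalizer of $\Oh^p(Y_0)\rightrightarrows\Oh^p(Y_1)$.
\item If $f\colon\widetilde Y\to Y$ is proper, and an isomorphism away from a closed subset $Y'\subseteq Y$, then $\Oh^p(Y)$ is the fibre product of $\Oh^p(\widetilde Y)$ and $\Oh^p(Y')$ over $\Oh^p(f^{-1}Y')$.
\item If $Y$ has normal crossings, then $\Oh^p(Y)=\Gamma(Y,\Omega^p_Y/\text{torsion})$.
\end{enumerate}
We also have $\Oh^\bullet(Y\times V)=\Oh^\bullet(Y)\otimes\Oh^\bullet(V)$. To see this, choose $Y_0$ and $Y_1$ smooth, and apply (2) to $Y_0\times V$ and $Y_1\times V$. This reduces the claim to smooth $Y$. The same argument then reduces it to smooth $V$, where it is the usual K\"unneth formula.

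\section{A Vanishing Theorem}\label{sect:vanishing}

In this section and the next we assume \eqref{H}. Fix a reduced word $(i_1,\dots,i_n)$ and put $\cF^p=\Omega^p_Z(\log D)(-D)$. This is the sheaf of $p$-forms whose pullback to each $D_j$ is zero.

\begin{Theorem}\label{thm:vanishing}
Let $q>0$. Then $H^q(Z,\cF^p\otimes\pi^*\cL(N\rho))=0$ for all large $N$, and $H^q(Z^\circ,\cF^p)=0$.
\end{Theorem}

Call a position $l$ a \emph{site} if $l^+\le n$. For a site $l$, let:
\[
I(l)=\{j: l<j<l^+,\ a_{i_li_j}\ne0\},\qquad g_l=\sum_{j\in I(l)}|a_{i_li_j}|
\]
The set $I(l)$ is nonempty because the word is reduced, so $g_l\ge2$ by \eqref{H}.

The tower structure filters $\Omega^1_Z(\log D)$ with quotients $\omega_j+D_j$. Hence $\cF^p$ is filtered by the line bundles $\cM_\eta=-D+\sum_j\eta_j(O_{j^-}-O_j)$, where $\eta\in\{0,1\}^n$ and $\sum\eta_j=p$. By \eqref{eq:Dj}, the coefficient of $O_l$ in $\cM_\eta$ at a site $l$ is:
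\begin{equation}\label{eq:dl}
d_l=g_l-2+\eta_{l^+}-\eta_l
\end{equation}
If all nonzero $|a_{ij}|$ with $i\neq j$ are at least $3$, these numbers are nonnegative. In general some may equal $-1$, and we remove them as follows.

Call a site $l$ \emph{tight} if $I(l)$ has a single element, which we denote by $\hat l$. If $\cM=\sum d_kO_k$ and $l$ is a tight site with $d_l=-1$, the \emph{move at $l$} replaces $\cM$ by $\cM-D_{\hat l}$.

\begin{Lemma}\label{lem:move}
For every $N$, a move does not change the cohomology of $\cM+\pi^*\cL(N\rho)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:pullback}, adding $\pi^*\cL(N\rho)$ does not affect coefficients at sites, so we may take $N=0$. Let $j=\hat l$. We must show that $H^*(D_j,\cM)=0$.

The divisor $D_j$ is the Bott-Samelson variety of the word with position $j$ deleted. On it $O_j$ restricts to $O_{j^-}$, and $j^-\ne l$, so the coefficient of $O_l$ is still $-1$. All remaining letters between $l$ and $l^+$ commute with $i_l$. Exchanging adjacent commuting letters $i,i'$ changes neither the variety nor the bundles $O_k$, because $P_i\times^BP_{i'}\cong P_{i'}\times^BP_i$. So we may assume that $l$ and $l^+$ are adjacent. Multiplying the coordinates $p_l$ and $p_{l^+}$ then defines a $\mathbb P^1$-bundle from $D_j$ to a shorter Bott-Samelson variety. On its fibres $O_l$ has degree one and the other $O_k$ are trivial. Thus $\cM$ has degree $-1$ on the fibres, and has no cohomology.
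\end{proof}

\begin{Lemma}\label{lem:game}
Finitely many moves take $\cM_\eta$ to a line bundle whose coefficients at all sites are nonnegative.
\end{Lemma}

\begin{proof}
Throughout, $d_l$ denotes the initial coefficient \eqref{eq:dl}. Let $l$ be tight and $j=\hat l$. By \eqref{eq:Dj}, the move at $l$ lowers the coefficients at $j$ and $j^-$ by one. At any other site $k$ it adds $|a_{i_ki_j}|$ if $j\in I(k)$, and otherwise does nothing. In particular it adds $g_l$ at $l$.

\emph{Step 1: chains.} Since $I(l)=\{j\}$, neither $j^-$ nor $j^+$ lies between $l$ and $l^+$. Therefore:
\begin{equation}\label{eq:interlace}
l\in I(j^-)\text{ if $j^-$ exists},\qquad l^+\in I(j)\text{ if $j$ is a site}
\end{equation}
Write $l\to k$ if both are tight sites and $k=\hat l$. Then $\hat k=l^+$ by \eqref{eq:interlace}, so $k$ determines $l$. Also by \eqref{eq:interlace}, if $j^-$ is tight then $j^-\to l$. So the tight sites form disjoint chains $l_1\to l_2\to\cdots$. Among tight sites, a move lowers the coefficients at the neighbours in its own chain, and no others.

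If distinct tight sites $l,k$ have $\hat l=\hat k=j$, then \eqref{eq:interlace} shows that neither $j$ nor $j^-$ is a tight site. So both chains have length one. It follows that a chain of length at least two is unaffected by moves outside it. We visit the chains of length one in turn, and move whenever the current coefficient is $-1$. Such a move subtracts some $D_j$ and makes the coefficient positive at every tight site $l$ with $\hat l=j$. So no divisor is subtracted twice, and these sites end with nonnegative coefficients.

\emph{Step 2: longer chains.} In a chain of length at least two we have $l_s^+=l_{s+2}$ whenever the latter exists. Two letters alternate along the chain, so the numbers $g_{l_s}$ alternate between two values whose product exceeds $4$. If both values are at least $3$, no move is needed. Otherwise the sites are alternately \emph{light} ($g=2$) and \emph{heavy} ($g\ge3$). By \eqref{eq:dl}, the sum of $d_l-g_l+2$ over $l_s,l_{s+2},\dots,l_{s+2u}$ telescopes and is at least $-1$. This gives two rules.
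\begin{itemize}
\item[(a)] A light site has $d\in\{-1,0,1\}$. Call it a \emph{source} if $d=-1$. Between any two sources lies a light site with $d=1$.
\item[(b)] A heavy site has $d\ge0$, and two successive heavy sites do not both have $d=0$.
\end{itemize}
The \emph{block} of a source $l_s$ is defined as follows. It contains $l_s$. If a neighbour $l_{s+e}$, with $e=\pm1$, has $d=0$, we add it; by (b) there is at most one such neighbour. If moreover $l_{s+2e}$ exists and has $d=0$, we add that too.

By (a), any two blocks are separated by a light site with $d=1$. So we can move once at each site of each block, in the order $l_s,l_{s+e},l_{s+2e}$, and the coefficient is exactly $-1$ at each move. The final coefficients at these sites are at least $-1+2-1$, $0-2+3$ and $0-1+2$ respectively, so they are nonnegative.

A site outside the blocks has $d\geq0$, and it loses one for each adjacent block. If it is adjacent to a block, then $d\ge1$ by (a), (b) and the definition of a block. If it were adjacent to two blocks, it would be the light site separating them. Its two heavy neighbours would then both have $d=0$, contrary to (b). So all coefficients in the chain end up nonnegative.

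\emph{Step 3: the remaining sites.} Let $k$ be a site which is not tight. Then $g_k\ge4$, so $d_k\ge1$. Its coefficient drops only when $D_k$ or $D_{k^+}$ is subtracted, and each of these happens at most once. Suppose that it ends up negative. Then $g_k=4$ and $\eta_k=1$, and $k=\hat l$ for a site $l$ at which we moved.

By \eqref{eq:interlace} we have $l^+\in I(k)$. As $I(k)$ has at least two elements and $g_k=4$, we get $a_{i_ki_l}=-2$. Then $g_l=|a_{i_li_k}|\ge3$ by \eqref{H}. So $l$ is a heavy site in a block, and one of its neighbours $l'$ is a source. Since $\hat l=k$ is not tight, we must have $l'\to l$, and hence $(l')^+=k$. But $d_{l'}=-1$ forces $\eta_k=0$ by \eqref{eq:dl}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
By \eqref{eq:pullback}, $\pi^*\cL(\rho)$ is the sum of the $O_l$ over the positions which are not sites. So Lemmas \ref{lem:game}, \ref{lem:move} and \ref{lem:nef} show that $\cM_\eta+\pi^*\cL(N\rho)$ has no higher cohomology for large $N$. This proves the first claim. The second follows because $H^q(Z^\circ,\cF^p)$ is the direct limit of these groups under multiplication by $\sigma$.
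\end{proof}

\section{The Lie Superalgebra $\fL$}\label{sect:lie}

\subsection{Forms on the group $U$}
Choose a reduced word for each $w\in W$, and let $Z_w$ be its Bott-Samelson variety. For a finite lower set $S$ in the Bruhat order, put $U_S=U\cap\bigcup_{w\in S}X_w$. The torus $T$ acts on $U$ by conjugation.

\begin{Proposition}\label{prop:exact}
If $w$ is maximal in $S$ and $S'=S\setminus\{w\}$, there is a $T$-equivariant exact sequence:
\[
0\to\Gamma(Z_w^\circ,\cF^p)\to\Oh^p(U_S)\to\Oh^p(U_{S'})\to0
\]
\end{Proposition}

\begin{proof}
The map $Z_w^\circ\to U_S$ is proper and is an isomorphism away from $U_{S'}$. The preimage of $U_{S'}$ is $D^\circ=D\cap Z_w^\circ$. By \S\ref{sect:hforms}(3), $\Oh^p(U_S)$ is the fibre product of $\Omega^p(Z_w^\circ)$ and $\Oh^p(U_{S'})$ over $\Oh^p(D^\circ)$. By \S\ref{sect:hforms}(4), the last space is $\Gamma(Z_w^\circ,\Omega^p/\cF^p)$. The restriction map $\Omega^p(Z_w^\circ)\to\Oh^p(D^\circ)$ therefore has kernel $\Gamma(Z_w^\circ,\cF^p)$, and it is surjective by Theorem \ref{thm:vanishing}.
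\end{proof}

Let $u_i\colon\mathbb G_a\to U$ be the root subgroup of $-\alpha_i$. The map $(x_j)\mapsto[u_{i_1}(x_1),\dots,u_{i_n}(x_n)]$ is an open immersion $\mathbb A^n\to Z_w^\circ$. In this chart $x_j$ has weight $\alpha_{i_j}$ and $D_j=\{x_j=0\}$. Restriction to the chart gives:
\begin{equation}\label{eq:chart}
\Gamma(Z_w^\circ,\cF^\bullet)\subseteq x_1\cdots x_n\,\CC[x_1,\dots,x_n]\otimes\textstyle\bigwedge(dx_1/x_1,\dots,dx_n/x_n)
\end{equation}
So the left side has finite-dimensional weight spaces, and its weights lie in $Q^+$ and have height at least $\ell(w)$. By induction on $S$, pullback embeds $\Oh^\bullet(U_S)$ in the forms on the disjoint union of these charts. In particular it is the sum of its weight spaces.

It follows that $\cA^p_\lambda=\Oh^p(U_S)_\lambda$ is independent of $S$, once $S$ contains all elements of length at most $\height(\lambda)$. Put $\cA=\bigoplus\cA^p_\lambda$. Each $\cA_\lambda$ is finite-dimensional, and $\cA_0=\CC$. The group law gives $T$-equivariant morphisms $U_S\times U_S\to U_{S''}$ for large $S''$. By the K\"unneth formula of \S\ref{sect:hforms}, these make $\cA$ a connected graded supercommutative Hopf algebra.

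We define $\fL$ to be the space of primitive elements in the graded dual $\cA^*$. We give $(\cA^p_\lambda)^*$ the bidegree $(\lambda,p)$. By the theorem of Milnor and Moore \cite{MM}, applied to the grading $2\height(\lambda)+p$, the algebra $\cA^*$ is the enveloping algebra $\cU(\fL)$.

\subsection{The character of $\cA$}\label{sect:character}
For a bigraded space $V$, write $\ch V=\sum\dim V^p_\lambda\,(-t)^pe^\lambda$.

\begin{Proposition}\label{prop:character}
We have $\ch\cA=\Sigma^{-1}$.
\end{Proposition}

\begin{proof}
For a real root $\beta$, put $c(\beta)=(1-te^\beta)/(1-e^\beta)$, so that $c(\beta)+c(-\beta)=1+t$. We expand in $R=\ZZ[[t,e^{\alpha_1},\dots,e^{\alpha_r}]]$, and let $\fI\subset R$ be the ideal generated by the variables. If $\beta>0$, then $c(\beta)$ is a unit of $R$, and $c(-\beta)=(t-e^\beta)/(1-e^\beta)$ lies in $\fI$.

The Demazure-Lusztig operators $\sT_i=c(\alpha_i)-1+c(-\alpha_i)s_i$ satisfy $(\sT_i+1)(\sT_i-t)=0$ and $\sT_i(1)=t$. They commute when $a_{ij}=0$, and under \eqref{H} there are no other braid relations. So $\sT_w$ is well defined. Write $\sT_w=\sum_vC_{w,v}\,v$, a finite sum. The coefficient of $v$ in $\sT_w\sT_i$ is:
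\begin{equation}\label{eq:rec}
[\sT_w\sT_i]_v=(c(v\alpha_i)-1)\,C_{w,v}+c(v\alpha_i)\,C_{w,vs_i}
\end{equation}
By induction on $\ell(w)$, this shows that $C_{w,v}\in\fI^{\ell(v)}$.

Let $\mathcal V$ be the homogeneous bundle on $P_i/B$ attached to a $B$-module with character $f$. Localization at the two fixed points gives:
\[
\chi(\mathcal V(-B/B))-t\,\chi(\mathcal V\otimes\Omega^1)=\frac{(1-t)e^{\alpha_i}}{1-e^{\alpha_i}}f+\frac{1-te^{-\alpha_i}}{1-e^{-\alpha_i}}s_if=\sT_if
\]
Here $\chi$ is the equivariant Euler characteristic. Iterating along the tower and using Theorem \ref{thm:vanishing}, we find for large $N$:
\[
e^{N\rho}\ch\Gamma(Z_w,\cF^\bullet\otimes\pi^*\cL(N\rho))=e^{N\rho}\,\sT_w(e^{-N\rho})=\sum_vC_{w,v}\,e^{N(\rho-v\rho)}
\]
The left side is the character of the subspace $\sigma^{-N}\Gamma(Z_w,\cF^\bullet\otimes\pi^*\cL(N\rho))$ of $\Gamma(Z_w^\circ,\cF^\bullet)$. These subspaces increase and exhaust the whole space. Letting $N\to\infty$ gives $\ch\Gamma(Z_w^\circ,\cF^\bullet)=C_{w,1}$. Hence $C_{w,1}\in\fI^{\ell(w)}$ by \eqref{eq:chart}, and $\ch\cA=\sum_wC_{w,1}$ by Proposition \ref{prop:exact}.

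If $vs_i>v$, then $c(v\alpha_i)$ is a unit. Also $\sT_w\sT_i$ is a $\ZZ[t]$-combination of $\sT_w$ and $\sT_{ws_i}$. So \eqref{eq:rec} expresses $C_{w,vs_i}$ as an $R$-combination of $C_{w,v}$ and $C_{ws_i,v}$. By induction on $\ell(v)$, we get $C_{w,v}\in\fI^{\ell(w)-\ell(v)}$. The two estimates together show that $C_{w,v}$ has $\fI$-adic order at least $\ell(w)/2$. Thus $\sum_{w,v}C_{w,v}$ converges in $R$ and may be rearranged freely. Put $C_v=\sum_wC_{w,v}$.

We have $(\sT_w+\sT_{ws_i})\sT_i=t(\sT_w+\sT_{ws_i})$ for all $w$. Summing \eqref{eq:rec} over $w$ therefore gives $tC_v=(c(v\alpha_i)-1)C_v+c(v\alpha_i)C_{vs_i}$. For $vs_i>v$ this says that $C_{vs_i}=C_v\,c(-v\alpha_i)/c(v\alpha_i)$, and so:
\[
C_v=C_1\prod_{\beta\in\Phi^+\cap v\Phi^-}\frac{t-e^\beta}{1-te^\beta}
\]
Summing over $v$ gives $C_1P(t)\Sigma$. On the other hand, $\sum_vC_v=\sum_w\sT_w(1)=P(t)$. Hence $\ch\cA=C_1=\Sigma^{-1}$.
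\end{proof}

\begin{Theorem}\label{thm:lie}
Assume \eqref{H}. Then $m(\lambda,p)=(-1)^p\dim\fL^p_\lambda$ for all nonzero $\lambda\in Q^+$ and all $p$. The Lie superalgebra $\fL$ is generated by the abelian subalgebras $\fL_{\alpha_i}=\CC e_i\oplus\CC e_i'$, where $e_i$ and $e_i'$ have degrees $p=0$ and $p=1$. Moreover $\fL^0\cong\mathfrak n$.
\end{Theorem}

\begin{proof}
By the Poincar\'e-Birkhoff-Witt theorem:
\[
\ch\cU(\fL)=\prod_{\lambda,p}(1-t^pe^\lambda)^{-(-1)^p\dim\fL^p_\lambda}
\]
The exponents in such a product are unique, so the first claim follows from Proposition \ref{prop:character} and \eqref{eq:Sigma}.

The graded dual of $\Omega^\bullet(\mathbb G_a)$ is the enveloping algebra of an abelian Lie superalgebra with one even and one odd basis vector. The homomorphism $u_i$ identifies this superalgebra with $\fL_{\alpha_i}$. Pullback from $\cA$ to the chart of $Z_w$ is dual to the multiplication map $\cU(\fL_{\alpha_{i_1}})\otimes\dots\otimes\cU(\fL_{\alpha_{i_n}})\to\cU(\fL)$. These pullbacks are jointly injective, so the images of the multiplication maps span $\cU(\fL)$. This proves the second claim.

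In particular the $e_i$ generate $\fL^0$. They satisfy the Serre relations, because $\fL_\lambda=0$ when $\lambda$ is not a root. So $\fL^0$ is a quotient of $\mathfrak n$, which we define by these relations as in \cite{Kumar}. Finally $\dim\fL^0_\lambda=m_\lambda(0)=\mult(\lambda)$.
\end{proof}

\subsection{The action of $\fh$}
Let $Y$ be a variety with a $T$-action, and let $\xi\in\fh=\operatorname{Lie}T$. Define $\iota_\xi\colon\Oh^p(Y)\to\Oh^{p-1}(Y)$ as follows: pull back along the action $T\times Y\to Y$, take the component in $\Omega^1(T)\otimes\Oh^{p-1}(Y)$, and evaluate on $\xi$ at the identity. This is natural in $Y$. On smooth $Y$ it is contraction with the vector field of $\xi$.

Pulling back to the charts shows that the $\iota_\xi$ are anticommuting odd derivations of $\cA$, which preserve weights and depend linearly on $\xi$. By naturality they are also coderivations. Their transposes are thus derivations of $\cU(\fL)$ which preserve $\fL$, and each $\fL_\lambda$ becomes a graded $\bigwedge\fh$-module.

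\begin{Lemma}\label{lem:local}
Let $\Phi_\xi$ be the set of real roots vanishing on $\xi$. If $\lambda$ is not in the rational span of $\Phi_\xi$, then the complex $(\cA_\lambda,\iota_\xi)$ is exact.
\end{Lemma}

\begin{proof}
Let $T_\xi\subseteq T$ be the subtorus whose Lie algebra is cut out by $\Phi_\xi$. Then $\lambda$ is nontrivial on $T_\xi$. By Proposition \ref{prop:exact}, it suffices to show that $T_\xi$ acts trivially on the homology of $(\Gamma(Z^\circ,\cF^\bullet),\iota_\xi)$ for each $Z=Z_w$. By Theorem \ref{thm:vanishing}, this homology is the hypercohomology of $(\cF^\bullet,\iota_\xi)$ on $Z^\circ$. So it suffices to show that $T_\xi$ fixes the support of the homology sheaves pointwise and acts trivially on their stalks.

Let $Z^\xi$ be the zero locus of the vector field $\xi$. It is the fixed locus of a subtorus, so it is smooth, and each of its components contains a $T$-fixed point. The tangent weights of $Z$ at a $T$-fixed point are real roots, and those along $Z^\xi$ lie in $\Phi_\xi$. Hence $T_\xi$ fixes $Z^\xi$ pointwise. Away from $Z^\xi$, our complex is a twist of the Koszul complex of a nowhere vanishing section of $T_Z(-\log D)$, so it is exact.

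At a point $z\in Z^\xi$, choose formal coordinates $y_1,\dots,y_n$ which are eigenvectors for $T_\xi$, with weights $\beta_j$. Choose them so that each component of $D$ through $z$ is a coordinate hyperplane. The completed stalk of $\cF^\bullet$ is a product of subcomplexes:
\[
y_1^{k_1}\cdots y_n^{k_n}\,\textstyle\bigwedge(dy_j/y_j: k_j\ge1)
\]
Each is the Koszul complex of the scalars $\beta_j(\xi)$ with $k_j\geq1$, up to sign. It is exact unless all these scalars vanish. In that case the $y_j$ which occur are coordinates along $Z^\xi$, so $T_\xi$ acts trivially on the subcomplex.
\end{proof}

Distinct positive real roots $\alpha,\beta$ are linearly independent, and there are countably many such pairs. So a very general plane $E\subseteq\fh$ meets every $\ker\alpha\cap\ker\beta$ only in $0$. Fix such a plane. In rank two hyperbolic type, $E=\fh$.

\begin{Theorem}\label{thm:free}
Assume \eqref{H}, and let $\lambda$ be a positive imaginary root. Then $\fL_\lambda$ is a free $\bigwedge E$-module, and:
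\[
\chi_\lambda(-t)=\sum_p\dim(\fL_\lambda/E\fL_\lambda)^p\;t^p
\]
\end{Theorem}

\begin{proof}
Let $\xi\in E$ be nonzero. Then $\Phi_\xi$ contains at most one positive root, and $\lambda$ is not a multiple of a real root. By Lemma \ref{lem:local}, $\xi$ acts exactly on $\cU(\fL)_\lambda$. The symmetrization isomorphism $\operatorname{Sym}\fL\to\cU(\fL)$ commutes with derivations of $\fL$. So $\fL_\lambda$ is a direct summand of this complex, and is exact as well.

A finite-dimensional graded module over a complex exterior algebra is free if every nonzero element of degree one acts exactly on it \cite[\S3]{AAH}. Hence $\fL_\lambda\cong\bigwedge E\otimes(\fL_\lambda/E\fL_\lambda)$ as graded spaces. The Poincar\'e polynomial of $\bigwedge E$ is $(1+t)^2$, and that of $\fL_\lambda$ is $m_\lambda(-t)$ by Theorem \ref{thm:lie}.
\end{proof}

\section{Properties of $\chi_\lambda$}\label{sect:properties}

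We no longer assume \eqref{H} unless it is stated.

\begin{Proposition}\label{prop:counter}
Suppose that $a_{ji}=-1$ and $a_{ij}\le-4$. Then $\lambda=2\alpha_i+\alpha_j$ is an imaginary root and $\chi_\lambda=1+t$.
\end{Proposition}

\begin{proof}
The vector $\lambda$ has connected support and pairs nonpositively with every simple coroot. So it is an imaginary root \cite[Theorem 5.4]{Kac}. The positive roots below it are $\alpha_i$, $\alpha_j$ and $s_j\alpha_i=\alpha_i+\alpha_j$, and all three are real. By \eqref{eq:Peterson}, $m_\lambda$ is the coefficient of $x^2y$ in:
\[
\frac{1-x}{1-tx}\cdot\frac{1-y}{1-ty}\cdot\frac{1-xy}{1-txy}
\]
Since $(1-z)/(1-tz)=1-(1-t)(z+tz^2+\cdots)$, this coefficient is $t(1-t)^2+(1-t)^2$.
\end{proof}

\begin{Theorem}\label{thm:signs}
Suppose that for all $i\ne j$ the product $a_{ij}a_{ji}$ is either $0$ or greater than $4$. Then $\chi_\lambda$ is alternating for every positive imaginary root $\lambda$ if and only if no entry of $A$ equals $-1$.
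\end{Theorem}

\begin{proof}
If no entry equals $-1$, then \eqref{H} holds and Theorem \ref{thm:free} applies. If $a_{ji}=-1$, then $a_{ij}\le-5$ and Proposition \ref{prop:counter} applies.
\end{proof}

We turn to bounds. Define $\widetilde m_\lambda=\sum_n\widetilde m(\lambda,n)t^n$ and $\widetilde\chi_\lambda=\widetilde m_\lambda/(1-t)^2$ by:
\begin{equation}\label{eq:tilde}
\prod_{\lambda,n}(1-t^ne^\lambda)^{\widetilde m(\lambda,n)}=1-(1-t)\sum_{i=1}^r\frac{e^{\alpha_i}}{1-te^{\alpha_i}}
\end{equation}
These depend only on the coordinates of $\lambda$, and not on $A$. To see that our bounds are sharp, we use one observation. A positive real root which is not simple is reached from a simple root by reflections that increase the height. The first of these shows that:
\begin{equation}\label{eq:big}
\text{every non-simple $\beta\in\Phi^+_\real$ satisfies $\beta\ge\alpha_j+|a_{ij}|\alpha_i$ for some $i\ne j$ with $a_{ij}\neq0$.}
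\end{equation}

\begin{Theorem}\label{thm:bound}
Assume \eqref{H}, and let $\lambda$ be a positive imaginary root. Then $0\le\chi_\lambda(-t)\le\widetilde\chi_\lambda(-t)$ coefficientwise. The upper bound is attained if $|a_{ij}|\ge\height(\lambda)$ for all $i\ne j$.
\end{Theorem}

\begin{proof}
Let $\widetilde\fL$ be the free product of the $\fL_{\alpha_i}$, with $\fh$ acting by derivations. It surjects equivariantly onto $\fL$ by Theorem \ref{thm:lie}. Let $J_i$ be the augmentation ideal of $\cU(\fL_{\alpha_i})$. Then $\cU(\widetilde\fL)$ is the direct sum of the spaces $J_{i_1}\otimes\dots\otimes J_{i_n}$ over all words with no two consecutive letters equal. Summing characters shows that $\ch\cU(\widetilde\fL)$ is the inverse of \eqref{eq:tilde}. So $\widetilde m_\lambda(-t)$ is the Poincar\'e polynomial of $\widetilde\fL_\lambda$.

An element $\xi$ acts exactly on $J_i$ if $\alpha_i(\xi)\ne0$. For nonzero $\xi\in E$ this holds for all but at most one $i$, so $\xi$ acts exactly on $\cU(\widetilde\fL)_\lambda$. As in the proof of Theorem \ref{thm:free}, $\widetilde\chi_\lambda(-t)$ is the Poincar\'e polynomial of $\widetilde\fL_\lambda/E\widetilde\fL_\lambda$. This space surjects onto $\fL_\lambda/E\fL_\lambda$, which proves the inequality.

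Now suppose that all $|a_{ij}|\ge\height(\lambda)$. Then $W$ is a universal Coxeter group, so for $w\ne1$ the set $\Phi^+\cap w\Phi^-$ contains exactly one simple root. By \eqref{eq:big}, its other elements have height greater than $\height(\lambda)$. The elements $w$ with $s_iw<w$ have length generating series $tP(t)/(1+t)$. So modulo terms of height greater than $\height(\lambda)$:
\[
\Sigma\equiv1+\frac1{1+t}\sum_i\Big(\frac{t-e^{\alpha_i}}{1-te^{\alpha_i}}-t\Big)
\]
This equals the right side of \eqref{eq:tilde}, and so $m_\lambda=\widetilde m_\lambda$.
\end{proof}

\begin{Theorem}\label{thm:order}
Let $A$ be any generalized Cartan matrix. For every positive root $\lambda$, the polynomial $m_\lambda$ is divisible by $(1-t)^{\nu(\lambda)}$ and has degree at most $\height(\lambda)$.
\end{Theorem}

\begin{proof}
Put $\nu(0)=0$. We have $\nu(\lambda+\mu)\le\nu(\lambda)+\nu(\mu)$ and $\nu(k\mu)\le\nu(\mu)$. Consider the series $\sum f_\mu e^\mu$ in which $f_\mu\in\QQ[t]$ is divisible by $(1-t)^{\nu(\mu)}$ and has degree at most $\height(\mu)$. They form a ring, which contains the exponential of any of its elements without constant term.

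We argue by induction on height. The theorem is clear for real roots. For imaginary $\lambda$, the product in \eqref{eq:Peterson} equals:
\[
\exp\Big(-\sum_{0<\mu<\lambda}\ \sum_{k\ge1}\frac{m_\mu(t^k)}{k}\,e^{k\mu}\Big)
\]
By induction the exponent lies in our ring. So the product does too, and its coefficient $m_\lambda$ has the required properties.
\end{proof}

Both estimates are sharp in every rank $r\geq2$. Suppose that the diagram is connected and has no entry $-1$, and let $\lambda=\alpha_1+\dots+\alpha_r$. Then $\nu(\lambda)=\height(\lambda)=r$ by \eqref{eq:big}, and therefore $m_\lambda=\mult(\lambda)(1-t)^r$.

\begin{thebibliography}{AMSS}

\bibitem[AMSS]{AMSS} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann and C. Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, arXiv:1902.10101.

\bibitem[AAH]{AAH} A. Aramova, L. L. Avramov and J. Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. 352 (2000), 579--594.

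\bibitem[BGR]{BGR} N. Bardy-Panse, S. Gaussent and G. Rousseau, \emph{Macdonald's formula for Kac-Moody groups over local fields}, Proc. Lond. Math. Soc. 119 (2019).

\bibitem[BGKP]{BGKP} A. Braverman, H. Garland, D. Kazhdan and M. Patnaik, \emph{An affine Gindikin-Karpelevich formula}, Contemp. Math. 610 (2014).

\bibitem[BKP]{BKP} A. Braverman, D. Kazhdan and M. Patnaik, \emph{Iwahori-Hecke algebras for $p$-adic loop groups}, Invent. Math. 204 (2016).

\bibitem[CL]{CL} J. B. Carrell and D. I. Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973).

\bibitem[Chen]{Chen} Y. Chen, \emph{On the convergence of the Kac-Moody correction factor}, arXiv:2110.12463.

\bibitem[Cher]{Cher} I. Cherednik, \emph{Double affine Hecke algebras and Macdonald's conjectures}, Ann. of Math. 141 (1995).

\bibitem[CM]{CM} I. Cherednik and X. Ma, \emph{Spherical and Whittaker functions via DAHA I}, Selecta Math. 19 (2013).

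\bibitem[Dem]{Dem} M. Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. 33 (1976).

\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski and C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008).

\bibitem[HJ]{HJ} A. Huber and C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. 1 (2014); arXiv:1305.7361.

\bibitem[Kac]{Kac} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kum]{Kumar} S. Kumar, \emph{Kac-Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[LT]{LT} N. Lauritzen and J. F. Thomsen, \emph{Line bundles on Bott-Samelson varieties}, J. Algebraic Geom. 13 (2004).

\bibitem[LLO]{LLO} K.-H. Lee, D. Liu and T. Oliver, \emph{Character expansion of Kac-Moody correction factors}, Pacific J. Math. 313 (2021), 159--183.

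\bibitem[Mac72]{Mac72} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group}, Math. Ann. 199 (1972).

\bibitem[Mac03]{Mac03} I. G. Macdonald, \emph{A formal identity for affine root systems}, Amer. Math. Soc. Transl. Ser. 2, vol. 210 (2003).

\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[MPW]{MPW} D. Muthiah, A. Pusk\'as and I. Whitehead, \emph{Correction factors for Kac-Moody groups and $t$-deformed root multiplicities}, arXiv:1806.05209.

\bibitem[PP]{PP} M. Patnaik and A. Pusk\'as, \emph{Metaplectic covers of Kac-Moody groups and Whittaker functions}, arXiv:1703.05265.

\end{thebibliography}

\appendix
\section{Examples of the bound $\widetilde\chi_\lambda$}

In rank two, put $x=e^{\alpha_1}$ and $y=e^{\alpha_2}$. Removing the factors of the simple roots from \eqref{eq:tilde} leaves:
\[
1-(1-t)^2\frac{xy}{(1-x)(1-y)}
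\]
Taking logarithms shows that $\deg\widetilde m_{(k,l)}\le2\min(k,l)$. So for rank two hyperbolic matrices without an entry $-1$, Theorem \ref{thm:bound} gives $\deg\chi_{(k,l)}\le2\min(k,l)-2$. The table compares $\widetilde\chi_\lambda$ with values of $\chi_\lambda$ from \cite[Appendix A]{MPW}.
\[
\begin{array}{c|l|l|l}
\lambda&\widetilde\chi_\lambda&\chi_\lambda\text{ for }(a,b)=(3,3)&\chi_\lambda\text{ for }(a,b)=(3,2)\\ \hline
(1,1)&1&1&1\\
(2,2)&1-2t&1-2t&1-t\\
(3,2)&2-2t+t^2&2-t+t^2&2+t^2\\
(3,3)&3-6t+3t^2-2t^3&3-4t+3t^2-2t^3&2-2t-t^3
\end{array}
\]

\end{document}
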